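\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rank-One Measures for Every Rotation]{Rank-One Measures for Every Irrational Rotation and Their Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irrational $\al$ we give explicit cutting and spacer parameters for the rotation by $\al$ with Lebesgue measure. This completes the solution of a problem of del Junco, which was known for well approximable $\al$. For every $\al$ we also construct an explicit rank-one infinite invariant measure for the rotation that is of zero type, has only the obvious eigenvalues, and has no nontrivial probability preserving factor. In the opposite direction, every weakly mixing transformation is a factor of the rotation by $\al$ with a suitable ergodic nonsingular measure. This answers a question of Aaronson and Nadkarni.
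\end{abstract}
\maketitle

\section{Introduction}

Irrational rotations are rank-one by a theorem of del Junco \cite{dJ76b}; see also \cite{Iw94}. In \cite{dJ76a} he raised the problem of finding the cutting and spacer parameters of a given rotation. Drillick, Espinosa-Dominguez, Jones-Baro, Leng, Mandelshtam and Silva \cite{DEJ} attached an explicit rank-one transformation $T_\al$, with an injective eigenfunction, to each irrational $\al$ whose continued fraction coefficients are not eventually $1$. For an uncountable null set of $\al$ its measure is finite, and this solves the problem for those $\al$. Danilenko and Vieprik \cite{DV} then solved it for all well approximable $\al$. The badly approximable numbers, among them all quadratic irrationals, were left open.

For the other $\al$, the transformation $T_\al$ is a rotation with an infinite invariant measure. Such measures exist in abundance \cite{Sc77}, and they can behave very differently from Lebesgue measure. The main theorem of \cite{DEJ} states that, for badly approximable $\al$, the transformation $T_\al$ is not rigid and its probability preserving factors are weakly mixing. It does not say whether nontrivial factors of this kind exist. Danilenko and Vieprik \cite[Theorem C]{DV} constructed, for every $\al$, a rank-one infinite invariant measure that is totally ergodic, of zero type, and has trivial centralizer.

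In this paper we remove all Diophantine conditions and strengthen the conclusion about factors. We first solve del Junco's problem for every irrational $\al$. We then construct, again for every $\al$, a rank-one infinite invariant measure that has the three properties just listed and has \emph{no} nontrivial probability preserving factor. Its eigenvalues are exactly the numbers $e^{2\pi i m\al}$, $m\in\bz$. Glasner and Weiss \cite[Problem 5.5]{GW} asked whether the absence of probability preserving factors with discrete spectrum forces weak mixing, a question taken up in \cite{DEJ}. Our example shows that even the absence of all probability preserving factors does not.

The absence of these factors is not a general feature of singular measures on the circle. Aaronson and Nadkarni \cite{AN} asked whether an ergodic nonsingular group rotation can have a weakly mixing factor. We determine all the nonatomic transformations that occur as factors of nonsingular rotations by $\al$, and every weakly mixing one is among them. They also asked whether such a rotation can be prime, and we do not settle that question.

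\section{Preliminaries}

Measure spaces are standard and $\sigma$-finite, and transformations are invertible and nonsingular. We write $\bt=\mathbb R/\bz$, $R_\al(z)=z+\al$ and $e(\theta)=e^{2\pi i\theta}$. The distance from $z$ to $\bz$ is $\|z\|$, and the fractional part of $z$ is $\{z\}$. For a finite set $B\subset\bz$ put $\widehat B(\theta)=\avg_{t\in B}e(t\theta)$, where $\avg$ is the arithmetic mean. Implied constants are absolute.

\subsection{Rank-One Transformations}
We use the $(C,F)$ notation for cutting and stacking, as in \cite{DV}. The parameters are positive integers $h_n$ and finite sets $C_n\subset\bz$ with $|C_n|\ge2$, such that the intervals $c+[0,h_n)$, $c\in C_n$, are disjoint and contained in $[0,h_{n+1})$. The column $X_n$ has height $h_n$. To build $X_{n+1}$, cut $X_n$ into $|C_n|$ subcolumns of equal width, place them at the heights $c\in C_n$, and fill the other levels with spacers. This defines an ergodic measure-preserving transformation $T$ of $X=\bigcup_n X_n$, and
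\begin{equation}\label{ratio}
\mu(X_n)/\mu(X_{n+1})=|C_n|h_n/h_{n+1}.
\end{equation}
Every set of finite measure is approximated by unions of levels of $X_n$ as $n\to\infty$.

For $x\in X_n$ let $\ell_n(x)\in[0,h_n)$ be its level, and let $c_n(x)=\ell_{n+1}(x)-\ell_n(x)\in C_n$. A point is determined by its levels for large $n$. With respect to the normalized measure on $X_m$, each $c_n$ with $n\ge m$ is uniformly distributed on $C_n$.

Suppose that $\|c\al\|\le\eps_n$ for all $c\in C_n$ and all large $n$, where $\sum\eps_n<\infty$. Then $f(x)=\lim_n\ell_n(x)\al$ exists in $\bt$, and for large $n$
\begin{equation}\label{eigen}
f\circ T=f+\al,\qquad \|f(x)-\ell_{n+1}(x)\al\|\le\sum_{k>n}\eps_k\quad(x\in X_{n+1}).
\end{equation}
This is the eigenfunction used in \cite{dJ76a,DEJ,DV}. If $f$ is injective on a conull set, it is an isomorphism from $(X,\mu,T)$ to $(\bt,f_*\mu,R_\al)$.

\subsection{Weak Mixing and Factors}
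Eigenfunctions are taken in $L^\infty$, and $T$ is \textbf{weakly mixing} if they are all constant. A measure-preserving $T$ is of \textbf{zero type} if $\mu(A\cap T^sA)\to0$ as $|s|\to\infty$ whenever $\mu(A)<\infty$. Such a transformation is not rigid.

A system $(Y,\nu,S)$ is a \textbf{factor} of $(X,\mu,T)$ if there is a measurable $\pi:X\to Y$ such that $\pi T=S\pi$ and $\pi_*\mu$ has the same null sets as $\nu$. The factor is \textbf{proper} if $\pi$ is not injective on any conull set, and \textbf{trivial} if $\nu$ is a point mass. It is \textbf{$\sigma$-finite} if $\pi_*\mu$ is $\sigma$-finite, and \textbf{probability preserving} if $\nu$ can be chosen to be an $S$-invariant probability measure.

\subsection{Diophantine Approximations}
Fix an irrational $\al$ with convergents $p_k/q_k$. We index them as in \cite{DEJ}, so that $q_0=0$, $q_1=1$, $q_{k+1}=a_kq_k+q_{k-1}$ and $|q_k\al-p_k|<1/q_{k+1}$. The numbers $q_k$, $k\ge 1$, are called \textbf{denominators}.

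\begin{lemma}\label{blocks}
Let $q$ be a denominator and $I\subset\bt$ an arc. Among any $q$ consecutive integers, the number of $t$ with $t\al\in I$ differs from $q|I|$ by at most $2$.
\end{lemma}
\begin{proof}
Let $p/q$ be the convergent. For $0\le t<q$ the numbers $t\al-tp/q$ have a common sign and modulus less than $1/q$. So there is a partition of $\bt$ into $q$ equal arcs, each containing exactly one of the points $t\al$. Any other block of integers gives a translate of these points.
\end{proof}

Results of the following kind are well known; see \cite{KL}.

\begin{lemma}\label{char}
If $\max_{1\le j\le a_k}\|jq_k\theta\|\to0$, then $\theta\in\bz\al$ modulo $1$.
\end{lemma}
\begin{proof}
Write $q_k\theta=N_k+\delta_k$ with $N_k\in\bz$ and $|\delta_k|\le1/2$. If the maximum is less than $1/4$, then $a_k|\delta_k|<1/4$, since otherwise some $j\le a_k$ has $1/4\le j|\delta_k|\le1/2$. So for large $k$ the integer $\delta_{k+1}-a_k\delta_k-\delta_{k-1}$ vanishes, and $N_{k+1}=a_kN_k+N_{k-1}$. Since $p_kq_{k+1}-p_{k+1}q_k=\pm1$, there are integers $u,v$ with $N_k=up_k+vq_k$ for all large $k$. Thus $\theta=\lim N_k/q_k=u\al+v$.
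\end{proof}

\subsection{Character Sums}
Let $\chi$ be the Legendre symbol modulo an odd prime $P$, and let $F$ be a product of $d\ge1$ monic linear polynomials that are distinct modulo $P$. Weil's theorem \cite{We48} gives $|\sum_{t \bmod P}\chi(F(t))e(at/P)|\le d\sqrt P$ for all $a\in\bz$. Let $J$ be an interval of at most $P$ integers and let $\theta$ be real. The Fourier coefficients modulo $P$ of $\one_J(t)e(t\theta)$ have $\ell^1$ norm $O(\log P)$, so
\begin{equation}\label{weil}
\sum_{t\in J}\chi(F(t))e(t\theta)=O(d\sqrt P\log P).
\end{equation}

\section{Survey of results}

\begin{thm}\label{main}
For every irrational $\al$ there are explicit rank-one transformations $U_\al$ and $V_\al$ with the following properties.
\begin{enumerate}
\item $U_\al$ preserves a finite measure and is isomorphic to $R_\al$ with Lebesgue measure.
\item $V_\al$ preserves an infinite measure and has an eigenfunction with eigenvalue $e(\al)$ that is injective almost everywhere.
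\item $V_\al$ is of zero type, hence not rigid, and it commutes only with its powers.
\item The eigenvalues of $V_\al$ are exactly $e(m\al)$, $m\in\bz$. In particular $V_\al$ is totally ergodic.
\item Every proper factor of $V_\al$ is weakly mixing, and no proper factor is $\sigma$-finite.
\item $V_\al$ has no nontrivial probability preserving factor.
\end{enumerate}
\end{thm}

Part (1) is new for badly approximable $\al$. Parts (2) and (3) and total ergodicity hold for the different example in \cite[Theorem C]{DV}. The point here is to have them together with (4)--(6).

\begin{thm}\label{univ}
Let $\al$ be irrational and let $(Y,\nu,S)$ be ergodic and nonatomic.
\begin{enumerate}
\item Suppose that no $e(m\al)$ with $m\ne0$ is an eigenvalue of $S$. Then $S$ is a factor of $(\bt,\mu,R_\al)$ for some nonatomic ergodic nonsingular measure $\mu$. If $S$ preserves $\nu$, then $\mu$ can be taken to be infinite, $\sigma$-finite and invariant.
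\item Suppose that some $e(m\al)$ with $m\neq0$ is an eigenvalue of $S$, and that $S$ is a factor of an ergodic nonsingular $(\bt,\mu,R_\al)$. Then, up to isomorphism, the factor map is $z\mapsto kz$ for some $k\ge1$.
\end{enumerate}
\end{thm}

For instance, every Bernoulli shift is a factor of every irrational rotation equipped with a suitable infinite ergodic invariant measure.

We construct $U_\al$ and prove Theorem \ref{main}(1) in Section \ref{finite}. Section \ref{infinite} constructs $V_\al$. Parts (2) and (3) are proved in Section \ref{injective}, parts (4) and (5) in Section \ref{spectrum}, and part (6) in Section \ref{factors}. Theorem \ref{univ} is proved in Section \ref{universal}.

\begin{rem}
Parts (3) and (4) of \cite[Theorem 3.1]{DEJ}, as stated in the arXiv version, need a further hypothesis when coefficients equal to $1$ occur. Let $a_k=2$ if $3\mid k$, and $a_k=1$ otherwise. Then $q_k$ is even when $3\mid k$. These are the only stages at which $T_\al$ is cut, and the two subcolumns are placed at heights $0$ and $q_k$. So the parity of the level is well defined, and the rotation on two points is a factor of $T_\al$. The proof of \cite[Lemma 6.1]{DEJ} applies only to indices with $a_k\ge2$. We do not use these statements.
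\end{rem}

\section{The finite measure construction}\label{finite}

As in \cite{dJ76a} and \cite[Theorem 4.1]{DV}, we place the subcolumns at times $t$ for which $\|t\al\|$ is small. The new feature is that these times keep pace with a slow eigenfunction $e(m_nz)$, from which the level can be read off.

Let $L_1$ be the least denominator with $L_1\ge2$. Given $L_n$, let $m_n=q_k$ be the least denominator with $q_k\ge L_n^2$ and $q_k\al-p_k>0$, and put $\zeta_n=q_k\al-p_k$. Let $L_{n+1}$ be the least denominator with $L_{n+1}\ge\zeta_n^{-4}$. Define
\begin{gather*}
h_n=\lfloor1/\zeta_n\rfloor-L_n,\qquad r_n=\lfloor\zeta_nh_{n+1}\rfloor,\\
t_n(i)=\min\{t\in\bz:\ t\ge i/\zeta_n,\ \|t\al\|<2/L_n\},\qquad C_n=\{t_n(i):0\le i<r_n\}.
\end{gather*}
Note that $\zeta_n<1/m_n\le L_n^{-2}$, $h_n\ge L_n$ and $r_n\ge2$.

\begin{lemma}\label{admissible}
These parameters define a rank-one transformation $U_\al$ with finite measure.
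\end{lemma}
\begin{proof}
Put $s_i=\lceil i/\zeta_n\rceil$. Lemma \ref{blocks} gives $s_i\le t_n(i)<s_i+L_n$. Since $s_{i+1}-s_i\ge\lfloor1/\zeta_n\rfloor$, we get
\begin{equation}\label{slots}
t_n(i)+[0,h_n)\subset[s_i,s_{i+1}).
\end{equation}
Also $s_{r_n}\le h_{n+1}$, so the subcolumns are disjoint and fit in the next column. Finally,
\[
\frac{r_nh_n}{h_{n+1}}\ge1-(L_n+1)\zeta_n-\frac{h_n}{h_{n+1}}=1-O(1/L_n).
\]
As $\sum1/L_n<\infty$, the measure is finite by \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $f$ be as in \eqref{eigen}, with $\eps_n=2/L_n$. For $z\in\bt$ put
\[
u(z)=\lfloor\{m_nz\}/\zeta_n\rfloor,\qquad
j(z)=\min\{j\ge0:\|z+(j-u(z))\al\|<2/L_n\},
\]
and let $\lambda_n(z)=u(z)-j(z)$.

Let $t=t_n(i)+\ell$ with $0\le\ell<h_n$, and let $z=t\al$. By \eqref{slots} we have $\{m_nz\}=t\zeta_n-i$, so $u(z)=t-s_i$. Then $j(z)=t_n(i)-s_i$ and $\lambda_n(z)=\ell$. In other words,
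\[
\lambda_n(\ell_{n+1}(x)\al)=\ell_n(x)\qquad(x\in X_n).
\]

For every $z$ we have $0\le u(z)\le1/\zeta_n$ and $0\le j(z)<L_n$. Let $E_n$ consist of the points with $\{m_nz\}\in\zeta_n\bz$, together with the points $\pm2/L_n-k\al$ for integers $-1/\zeta_n\le k<L_n$. Then $\lambda_n$ is locally constant off $E_n$, and $|E_n|=O(\zeta_n^{-2})$.

By \eqref{eigen}, $f(x)$ is within $4/L_{n+1}$ of $\ell_{n+1}(x)\al$. Hence $\lambda_n(f(x))=\ell_n(x)$ for $x\in X_n$, unless $\ell_{n+1}(x)\al$ is within $4/L_{n+1}$ of $E_n$. By Lemma \ref{blocks} with $q=L_{n+1}$, the proportion of such exceptional levels of $X_{n+1}$ is $O(|E_n|/L_{n+1})=O(\zeta_n^2)$. By the Borel--Cantelli lemma, almost every $x$ satisfies $\ell_n(x)=\lambda_n(f(x))$ for all large $n$. So $f$ is injective on a conull set. The finite measure $f_*\mu$ is $R_\al$-invariant, and is therefore a multiple of Lebesgue measure.
\end{proof}

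\section{The infinite measure construction}\label{infinite}

We now place the subcolumns on a sparse set that imitates a random subset of the times when $\|t\al\|$ is small. Random spacers go back to Ornstein \cite{Or72}. We obtain explicit ones from the Legendre symbol, a standard source of pseudorandom sequences \cite{MS}.

Put $h_1=Q_1=1$. Given $h_n$ and $Q_n$, let $Q_{n+1}$ be the least denominator with $Q_{n+1}\ge\exp(4^{h_n})$, and put
\[
H_n=4^nQ_{n+1},\qquad h_{n+1}=H_n+h_n,\qquad \eps_n=4^n/Q_n,\qquad \rho_n=2^{-h_n}.
\]
For a positive integer $K$ let
\[
B_n(K)=\{0\le t<KQ_{n+1}:\|t\al\|<K/Q_n\},\qquad W_n=B_n(4^n),\qquad W_n'=B_n(2^n).
\]
Let $P_n$ be the least prime greater than $(h_n+2)H_n$, and let $\chi_n$ be its Legendre symbol. For $0\le t<2H_n$ define
\[
\xi_n(t)=\prod_{j=1}^{h_n}\frac{1+\chi_n(t+jH_n)}2\in\{0,1\}.
\]
Finally, put
\[
D_n=\{t\in W_n:\xi_n(t)=1\},\qquad C_n=\{t\in D_n:D_n\cap(t,t+h_n)=\emptyset\}.
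\]
If this set has fewer than two elements, take $C_n=\{0,h_n\}$ instead. Lemma \ref{sparse} shows that this happens only finitely often. Let $V_\al$ be the resulting transformation of $(X,\mu)$, and let $f$ be as in \eqref{eigen}.

From now on $n$ is large and $Q$ stands for $Q_{n+1}$. We use repeatedly that $Q_n$, $h_n$, $4^n$, $1/\rho_n$ and even $\exp(n/\rho_n)$ are $Q^{o(1)}$, and that $16^nh_n\rho_n=O(2^{-n})$. By Lemma \ref{blocks},
\begin{equation}\label{size}
|B_n(K)|=(2+o(1))K^2Q/Q_n=Q^{1+o(1)}\qquad(1\le K\le4^n).
\end{equation}
A \textbf{window} is a set $\{t\in J:t\al\in I\}$, where $J\subset[0,2H_n)$ is an interval and $I$ is an arc.

\begin{lemma}\label{count}
Let $B$ be a window and let $\Gamma\subset[0,H_n)$ be a nonempty set of integers with $B+\Gamma\subset[0,2H_n)$. Uniformly in $\theta$,
\[
\sum_{t\in B}e(t\theta)\prod_{u\in\Gamma}\xi_n(t+u)=\rho_n^{|\Gamma|}\sum_{t\in B}e(t\theta)+O(|\Gamma|Q^{3/4}).
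\]
\end{lemma}
\begin{proof}
The $h_n|\Gamma|$ integers $u+jH_n$ are distinct modulo $P_n$. Expanding the product writes it as the mean of $\rho_n^{-|\Gamma|}$ terms $\chi_n(F(t))$. One of them has $F=1$ and gives the main term. In each of the others, $F$ is as in \eqref{weil}, with degree $d\le h_n|\Gamma|$.

Let $\gamma=Q^{-1/3}$ and $\psi=\one_I*\gamma^{-1}\one_{[0,\gamma]}$. By the Cauchy--Schwarz inequality, the Fourier coefficients of $\psi$ have $\ell^1$ norm at most $\gamma^{-1/2}$. Also $\psi=\one_I$ outside two arcs of length $\gamma$, and by Lemma \ref{blocks} these arcs contain $t\al$ for $O(4^nQ^{2/3})$ values $t\in J$. Replace $\one_I$ by the Fourier series of $\psi$ and apply \eqref{weil}. Since $P_n=Q^{1+o(1)}$, this gives
\[
\sum_{t\in B}\chi_n(F(t))e(t\theta)=O\big(dQ^{1/6}\sqrt{P_n}\log P_n+4^nQ^{2/3}\big)=O(|\Gamma|Q^{3/4}).\qedhere
\]
\end{proof}

\begin{lemma}\label{sparse}
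For large $n$ the following hold.
\begin{enumerate}
\item $|C_n|=(1+o(1))\rho_n|W_n|$ and $|D_n\setminus C_n|=O(2^{-n})|C_n|$.
\item If $\Delta$ is a finite set of nonzero integers, the proportion of $c\in C_n$ for which $c+\Delta$ meets $C_n$ is $O(\rho_n|\Delta|)$.
\item $\widehat{C_n}(\theta)=\widehat{W_n}(\theta)+O(2^{-n})$, uniformly in $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{count} with $\Gamma=\{0\}$, together with \eqref{size}, gives $|D_n|=(1+o(1))\rho_n|W_n|$ and $\widehat{D_n}=\widehat{W_n}+O(2^{-n})$. With $\Gamma=\{0,|d|\}$ it gives $|D_n\cap(D_n+d)|\le2\rho_n|D_n|$ for $0<|d|<H_n$. For larger $|d|$ the intersection is empty. Summing over $0<d<h_n$ shows that at most $2\rho_nh_n|D_n|$ points are deleted from $D_n$. This proves (1) and (3). Summing over $d\in\Delta$ proves (2).
\end{proof}

In particular $|C_n|h_n/h_{n+1}=O(\rho_nh_n)\to0$, so $\mu(X)=\infty$ by \eqref{ratio}.

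\begin{lemma}\label{folner}
Let $1\le K'\le K\le4^n$ be integers, and let $0\le s\le K'Q$ and $\|s\al\|\le K'/Q_n$. Then $B_n(K)\triangle(B_n(K)+s)$ is covered by four windows of total size $O(K'/K)|B_n(K)|$.
\end{lemma}
\begin{proof}
Let $I=(-K/Q_n,K/Q_n)$. Take the interval $[0,K'Q)$ with the arc $I$, the interval $[KQ,KQ+K'Q)$ with the arc $I+s\al$, and the interval $[0,2KQ)$ with each of the two arcs forming $I\triangle(I+s\al)$. By Lemma \ref{blocks}, each of these windows has $O(KK'Q/Q_n)$ elements. Now use \eqref{size}.
\end{proof}

\section{Injectivity of the Eigenfunction and Zero Type}\label{injective}

\begin{prop}\label{translates}
Fix $\beta\in\bt$. For almost every $x$, each $y\in X$ with $f(y)=f(x)+\beta$ lies on the orbit of $x$.
\end{prop}
\begin{proof}
Let $\Delta_n$ be the set of $d$ with $0<|d|<H_n$ such that $\|(d+j)\al-\beta\|\le4\eps_{n+1}$ for some $|j|<h_n$. Lemma \ref{blocks} with $q=Q_{n+1}$ gives $|\Delta_n|=O(16^nh_n)$. Apply Lemma \ref{sparse}(2) and the Borel--Cantelli lemma on each column. For almost every $x$, the set $c_n(x)+\Delta_n$ misses $C_n$ for all large $n$.

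Take such an $x$, and suppose that $f(y)=f(x)+\beta$. For large $n$, \eqref{eigen} gives
\[
\|(\ell_{n+1}(y)-\ell_{n+1}(x))\al-\beta\|\le4\eps_{n+1}.
\]
So $c_n(y)-c_n(x)\in\Delta_n\cup\{0\}$, and hence $c_n(y)=c_n(x)$. Thus $\ell_n(y)-\ell_n(x)$ is eventually a constant $j$, and $y=V_\al^jx$.
\end{proof}

\begin{cor}\label{mf}
For every integer $m\ne0$, the map $mf$ is injective on a conull set.
\end{cor}
\begin{proof}
Apply Proposition \ref{translates} to each $\beta$ with $m\beta=0$. If $y=V_\al^jx$ and $mf(y)=mf(x)$, then $mj\al=0$ in $\bt$, so $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Part (2) is the case $m=1$ of Corollary \ref{mf}.

Suppose that a nonsingular $T$ commutes with $V_\al$. By ergodicity, $f\circ T-f$ is a constant $\beta$. By Proposition \ref{translates}, $Tx=V_\al^{j(x)}x$ almost everywhere. Since $j(x)\al=\beta$, the exponent is constant.

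For zero type, fix $m$, and suppose that $x$ and $V_\al^sx$ lie in $X_m$, with $|s|\ge h_m$. Let $n\ge m$ be the largest index for which $d=c_n(V_\al^sx)-c_n(x)$ is nonzero. Then $s=\ell_{n+1}(V_\al^sx)-\ell_{n+1}(x)$, so $|s|<h_{n+1}$ and $|d-s|<h_n$. For large $|s|$, Lemma \ref{sparse}(2) gives
\[
\mu(X_m\cap V_\al^{-s}X_m)\le\mu(X_m)\sum_{n:\,h_{n+1}>|s|}O(h_n\rho_n).
\]
This tends to $0$. Every set of finite measure is almost contained in some $X_m$, so $V_\al$ is of zero type.
\end{proof}

\section{The Eigenvalues of $V_\al$}\label{spectrum}

\begin{lemma}\label{decay}
If $\theta\notin\bz\al$ modulo $1$, then $\liminf|\widehat{W_n}(\theta)|=\liminf|\widehat{W_n'}(\theta)|=0$.
\end{lemma}
\begin{proof}
Let $Q_n\le q_k<Q_{n+1}$, and let $s=jq_k$ with $1\le j\le a_k$. Then $s\le q_{k+1}\le Q_{n+1}$ and $\|s\al\|\le a_k/q_{k+1}\le1/Q_n$. For $B=W_n$ or $B=W_n'$, Lemma \ref{folner} with $K'=1$ gives
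\[
|1-e(s\theta)|\,|\widehat B(\theta)|\le|B\triangle(B+s)|/|B|=O(2^{-n}).
\]
If either lower limit is positive, the hypothesis of Lemma \ref{char} holds, and $\theta\in\bz\al$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4) and (5)]
Each $e(mf)$ is an eigenfunction. Conversely, let $g\circ V_\al=e(\theta)g$ with $|g|=1$, and let $\gamma_n$ be the mean of $g$ on the base of $X_n$. The mean of $g$ on any level of $X_n$ has modulus $|\gamma_n|$, so $|\gamma_n|\to1$ by martingale convergence on $X_1$. Since $\gamma_n=\widehat{C_n}(\theta)\gamma_{n+1}$, we get $|\widehat{C_n}(\theta)|\to1$. Lemmas \ref{sparse}(3) and \ref{decay} now give $\theta\in\bz\al$. This proves (4).

If a factor $\pi$ is not weakly mixing, then by (4) and ergodicity some $e(mf)$ with $m\ne0$ is a function of $\pi$. By Corollary \ref{mf}, the factor is not proper.

If $\pi$ is $\sigma$-finite, choose $A=\pi^{-1}B$ with $0<\mu(A)<\infty$. Proposition \ref{translates}, applied to any $\beta\notin\bz\al$, shows that $f_*(\mu|_A)$ is not a multiple of Lebesgue measure. So $\int_Ae(-mf)\,d\mu\ne0$ for some $m\ne0$. Hopf's ratio ergodic theorem gives, almost everywhere,
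\[
\frac{\sum_{j=0}^{N}e(-jm\al)\one_A(V_\al^jx)}{\sum_{j=0}^{N}\one_A(V_\al^jx)}\longrightarrow\frac{e(mf(x))}{\mu(A)}\int_Ae(-mf)\,d\mu.
\]
The left side is a function of $\pi(x)$, so again the factor is not proper.
\end{proof}

\section{Probability Preserving Factors of $V_\al$}\label{factors}

Monotone functions of independent variables are positively correlated, by Harris's inequality \cite{Ha60}. We prove an approximate form of this inequality for $\xi_n$. It will show that two sets of positive finite measure in $X$ cannot have disjoint images in a probability preserving factor.

\begin{lemma}\label{product}
Uniformly over all choices of $b_t\in[0,1]$, $t\in W_n$,
\[
\avg_{s\in W_n'}\prod_{t\in W_n}\big(1-b_t\xi_n(s+t)\big)=\prod_{t\in W_n}(1-\rho_nb_t)+O(2^{-n}).
\]
\end{lemma}
\begin{proof}
Let $b=\sum_t b_t$, and suppose first that $b\le n/\rho_n$. Expand both products over the subsets $\Gamma\subset W_n$. By Lemma \ref{count} with $B=W_n'$ and $\theta=0$, the difference is at most
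\[
O\Big(\frac{Q^{3/4}}{|W_n'|}\Big)\sum_\Gamma|\Gamma|\prod_{t\in\Gamma}b_t\le Q^{-1/4+o(1)}\,b\exp(b)=O(2^{-n}).
\]
If $b>n/\rho_n$, scale the $b_t$ down until their sum is $n/\rho_n$. This increases both products, and the one on the right is then at most $\exp(-n)$. By the first case, both of the original quantities are $O(2^{-n})$.
\end{proof}

Let $(Y,\nu,S)$ be probability preserving. Put $M_nF=\avg_{s\in W_n'}F\circ S^s$. Let $\cK_n$ be the convex hull of the functions
\begin{equation}\label{generators}
F=\exp\Big(-\sum_{c\in C_n}g\circ S^{-c}\Big),\qquad g\ge0,\quad\int g\,d\nu\le1/|C_n|.
\end{equation}
This set is invariant under composition with powers of $S$, and hence under every $M_k$.

\begin{prop}\label{harris}
For large $n$ and all $F,F'\in\cK_n$,
\[
\int FF'\,d\nu\ge\int(M_nF)(M_nF')\,d\nu-O(2^{-n}).
\]
\end{prop}
\begin{proof}
Both integrals are bilinear. So we may assume that $F$ and $F'$ have the form \eqref{generators}, with functions $g$ and $g'$. For $s\in W_n'$,
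\[
F(S^sy)=\exp\Big(-\sum_{t\in\bz}\one_{C_n}(s+t)g(S^{-t}y)\Big).
\]
We compare this with
\[
F_s(y)=\exp\Big(-\sum_{t\in W_n}\xi_n(s+t)g(S^{-t}y)\Big).
\]
The function $\exp(-x)$ is $1$-Lipschitz for $x\ge0$, and $S$ preserves $\nu$. Therefore
\[
\|F\circ S^s-F_s\|_1\le\frac1{|C_n|}\Big(|D_n\setminus C_n|+\sum_{t\in W_n\triangle(W_n+s)}\xi_n(t)\Big).
\]
Use Lemma \ref{folner} with $K=4^n$ and $K'=2^n$, and apply Lemma \ref{count} to the four windows. The last sum is then $O(2^{-n}\rho_n|W_n|)$. By Lemma \ref{sparse}(1),
\begin{equation}\label{close}
\|F\circ S^s-F_s\|_1=O(2^{-n}).
\end{equation}
The same bound holds for the analogous functions $F'_s$.

Fix $y$, and put $b_t=1-\exp(-g(S^{-t}y))$ and $b_t'=1-\exp(-g'(S^{-t}y))$. Since $\xi_n$ takes only the values $0$ and $1$, the numbers $F_s(y)$, $F'_s(y)$ and $F_s(y)F'_s(y)$ are products as in Lemma \ref{product}. Their coefficients are $b_t$, $b_t'$ and $b_t+b_t'-b_tb_t'$, respectively. As $\rho_n\ge\rho_n^2$,
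\[
1-\rho_n(b_t+b_t'-b_tb_t')\ge(1-\rho_nb_t)(1-\rho_nb_t').
\]
Three applications of Lemma \ref{product} give
\[
\avg_s F_s(y)F'_s(y)\ge\big(\avg_s F_s(y)\big)\big(\avg_s F'_s(y)\big)-O(2^{-n}).
\]
Integrate in $y$. All the functions take values in $[0,1]$, so \eqref{close} and the invariance of $\nu$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(6)]
Let $\pi:X\to Y$ be a probability preserving factor. It is proper, because an ergodic infinite measure-preserving transformation has no equivalent invariant probability measure. So $S$ is weakly mixing by (5).

Let $F\in L^2(\nu)$, and let $\sigma$ be the spectral measure of $F-\int F$. It has no atoms, so $\sigma(\bz\al)=0$. By Lemma \ref{decay} and dominated convergence, for each $m$,
\begin{equation}\label{mean}
\Big\|M_N\cdots M_mF-\int F\Big\|_2^2=\int\prod_{n=m}^N|\widehat{W_n'}|^2\,d\sigma\longrightarrow0\qquad(N\to\infty).
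\end{equation}

For $A\subset X$ of finite measure, let $\varphi_A$ be the density of $\pi_*(\mu|_A)$ with respect to $\nu$, and put $F_A=\exp(-\varphi_A)$. Then $\int\varphi_A\,d\nu=\mu(A)$ and $\varphi_{V_\al A}=\varphi_A\circ S^{-1}$. Moreover, $\|F_A-F_E\|_1\le\mu(A\triangle E)$.

Let $E$ be a union of levels of $X_m$ with $\mu(E)\le1$, and let $n\ge m$. Then $E$ is also a union of levels of $X_n$. Let $E_n$ be the union of the levels of $X_{n+1}$ with the same indices. Then $E$ is the disjoint union of the sets $V_\al^cE_n$, $c\in C_n$. Taking $g=\varphi_{E_n}$ in \eqref{generators} shows that $F_E\in\cK_n$ for every $n\ge m$.

Let $E'$ be another such set, with $m$ large. Apply Proposition \ref{harris} for $n=m,m+1,\dots$ in turn, at stage $n$ to $M_{n-1}\cdots M_mF_E$ and $M_{n-1}\cdots M_mF_{E'}$. With \eqref{mean}, this gives
\[
\int F_EF_{E'}\ge\int F_E\int F_{E'}-O(2^{-m}).
\]
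Now let $A$ and $A'$ be any sets of measure less than $1$. Approximate them by unions of levels of $X_m$ and let $m\to\infty$. We find that $F_A$ and $F_{A'}$ have nonnegative covariance, or equivalently
\[
\int(1-F_A)(1-F_{A'})\ge\int(1-F_A)\int(1-F_{A'}).
\]
If the factor is nontrivial, there is a set $B$ with $0<\nu(B)<1$. Choose $A\subset\pi^{-1}B$ and $A'\subset\pi^{-1}(Y\setminus B)$, with measures in $(0,1)$. Then $\varphi_A\varphi_{A'}=0$, so the left side is zero. The right side is positive, a contradiction.
\end{proof}

\section{Weakly Mixing Factors of Rotations}\label{universal}

We now prove Theorem \ref{univ}. We build an ergodic subrelation of the orbit relation of $S$, together with a map to the circle that is equivariant along it. Inductions over finite subrelations are standard in orbit theory; see \cite{GS94}. Schmidt \cite{Sc77} used orbit theory to produce invariant measures on the circle.

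Assume the hypothesis of Theorem \ref{univ}(1). Replace $\nu$ by an equivalent probability measure, and discard the periodic points, which form a null set. The product $S\times R_\al$ is ergodic for $\nu\times\mathrm{Leb}$. Indeed, the $m$th Fourier coefficient of an invariant function is zero or an eigenfunction of $S$ with eigenvalue $e(-m\al)$.

Write $j(y,S^ky)=k$. A \textbf{finite relation} is a Borel subrelation $\cR$ of the orbit relation of $S$ with finite classes. It has a Borel selector, which picks one point from each class. Let $\mathbb E(\,\cdot\mid\cR)$ denote conditional expectation on the $\cR$-invariant sets. A Borel map $z:Y\to\bt$ is \textbf{adapted} to $\cR$ if $z(y')-z(y)=j(y,y')\al$ for all $(y,y')\in\cR$.

\begin{lemma}\label{enlarge}
Let $z$ be adapted to a finite relation $\cR$, and let $\phi\in L^\infty(\nu)$ and $\eps>0$. There are a finite relation $\cR'\supset\cR$ and a map $z'$ adapted to $\cR'$ such that $\sup\|z'-z\|\le\eps$ and $\|\mathbb E(\phi\mid\cR')-\int\phi\|_1<\eps$.
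\end{lemma}
\begin{proof}
The orbit relation of $S$ is an increasing union of finite relations $\cF_N$. Pulling them back by a selector for $\cR$, we may assume that they contain $\cR$. Lift $\cF_N$ to $Y\times\bt$ by relating $(y,w)$ to $(y',w+j(y,y')\al)$ whenever $(y,y')\in\cF_N$. The lifts increase to the orbit relation of $S\times R_\al$. So their $\sigma$-algebras $\mathcal G_N$ of invariant sets decrease to the trivial one.

Fix an integer $K\ge1/\eps$, and put $\kappa(y,w)=\lfloor K\{w-z(y)\}\rfloor$. By the reverse martingale theorem, for each $0\le i<K$,
\[
\mathbb E(\phi\one_{\kappa=i}\mid\mathcal G_N)\to\frac1K\int\phi,\qquad
\mathbb E(\one_{\kappa=i}\mid\mathcal G_N)\to\frac1K.
\]
Taking ratios, we can fix $N$ with $\|\mathbb E(\phi\mid\mathcal G_N,\kappa)-\int\phi\|_1<\eps$.

Let $\tau$ be a selector for $\cF_N$, and let $d(y)=j(\tau y,y)$. The substitution $w=v+d(y)\al$ preserves $\nu\times\mathrm{Leb}$. In the coordinates $(y,v)$, the $\sigma$-algebra $\mathcal G_N$ is generated by $\tau y$ and $v$. Put $\kappa_v(y)=\kappa(y,v+d(y)\al)$. By Fubini's theorem there is a $v$ for which
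\[
\cR'=\{(y,y')\in\cF_N:\kappa_v(y)=\kappa_v(y')\}
\]
satisfies the required $L^1$ bound. Since $z$ is adapted to $\cR$, the function $\kappa_v$ is constant on $\cR$-classes, so $\cR'\supset\cR$. Finally, $z'(y)=v+d(y)\al-\kappa_v(y)/K$ is adapted to $\cR'$ and is within $1/K$ of $z(y)$.
\end{proof}

\begin{lemma}\label{label}
Let $z$ be adapted to a finite relation $\cR$, let $\cP$ be a finite partition of $Y$, and let $N,\eps>0$. There are a map $z'$ adapted to $\cR$ with $\sup\|z'-z\|\le\eps$, a set $Y'$ with $\nu(Y')>1-\eps$, and a number $\gamma>0$ with the following property. If $y,y'\in Y'$, $|k|,|k'|\le N$ and
\[
\|z'(y)+k\al-z'(y')-k'\al\|<\gamma,
\]
then $S^ky$ and $S^{k'}y'$ lie in the same cell of $\cP$.
\end{lemma}
\begin{proof}
Let $\tau$ be a selector for $\cR$, and let $d(y)=j(\tau y,y)$. Choose $N'$ so that $Y'=\{|d|\le N'\}$ has measure greater than $1-\eps$. Take a finite partition that refines $S^{-i}\cP$ for all $|i|\le N+N'$, and on each cell of which $z$ takes values in an arc of length $\eps$. To each cell $A$ assign a point $b_A$ of that arc, with different cells receiving points in different cosets of $\bz\al$.

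Put $z'(y)=b_A+d(y)\al$ when $\tau y\in A$. Let $\gamma$ be the least distance between the distinct points $b_A+i\al$, $|i|\le N+N'$. For $y\in Y'$ and $|k|\le N$, the point $z'(y)+k\al$ determines $A$ and $i=d(y)+k$. These determine the $\cP$-cell of $S^ky=S^i\tau y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
(1) Fix refining finite partitions $\cP_n$ that separate points. Fix bounded functions $\phi_n$ that are dense in $L^1(\nu)$, with each one repeated infinitely often. Start from the equality relation and the map $z_0=0$. At stage $n$, apply Lemma \ref{enlarge} to $\phi_n$, and then Lemma \ref{label} to $\cP_n$ with $N=n$. This gives $\cR_n$, $z_n$, $Y_n$ and $\gamma_n$. At this stage use a value $\eps\le2^{-n}$ that is less than $2^{-n-2}\gamma_k$ for all $k<n$.

Then $z_n$ converges uniformly to a map $z$, with $\sup\|z-z_n\|<\gamma_n/2$. The map $z$ is adapted to $\cR_\infty=\bigcup\cR_n$. This relation is ergodic, since $\mathbb E(\phi_n\mid\cR_\infty)=\int\phi_n$ for all $n$. The set $Y_*=\liminf Y_n$ is conull. By Lemma \ref{label}, for $y,y'\in Y_*$,
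\begin{equation}\label{welldef}
z(y)+k\al=z(y')+k'\al\quad\Longrightarrow\quad S^ky=S^{k'}y'.
\end{equation}
Thus $z$ is injective on $Y_*$, and $\pi(z(y)+k\al)=S^ky$ defines a Borel map on $z(Y_*)+\bz\al$ with $\pi R_\al=S\pi$.

The measure $\mu=\sum_{k\in\bz}2^{-|k|}(R_\al^k)_*z_*\nu$ is nonatomic and nonsingular, and $\pi_*\mu$ is equivalent to $\nu$. If $A$ is $R_\al$-invariant, then $z^{-1}A$ is $\cR_\infty$-invariant, so $A$ is $\mu$-null or $\mu$-conull. Hence $\mu$ is ergodic.

Suppose that $S$ preserves a $\sigma$-finite measure $\nu_0$ equivalent to $\nu$. By \eqref{welldef}, a translation by $k\al$ between subsets of $z(Y_*)$ corresponds to $S^k$, so it preserves $z_*\nu_0$. Therefore $z_*\nu_0$ extends to a $\sigma$-finite invariant measure equivalent to $\mu$. If this measure were finite, it would be a multiple of Lebesgue measure. Its nontrivial factor $S$ would then have an eigenvalue $e(m\al)$ with $m\ne0$. So the measure is infinite.

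(2) Take $\mu$ to be a probability measure, and disintegrate it over the factor map $\pi$ into measures $\mu_y$. By ergodicity, $e(mx)$ is a function of $\pi(x)$. So almost every $\mu_y$ is carried by one coset of the finite group $\{\beta:m\beta=0\}$. Put
\[
G(x)=\{\beta:\mu_{\pi(x)}(\{x+\beta\})>0\}.
\]
Since $(R_\al)_*\mu_y$ is equivalent to $\mu_{Sy}$ for almost every $y$, the set $G(x)$ is invariant. It is therefore equal to a fixed set $G$ almost everywhere. For almost every $y$, the set of atoms of $\mu_y$ is $x+G$ for each of its atoms $x$. Hence $G$ is a group, say of order $k$. The fibers of $\pi$ are, up to null sets, the cosets of $G$, and these are the fibers of $x\mapsto kx$.
\end{proof}

\subsection{Observations and Questions}
\begin{itemize}
\item Is there a prime nonsingular rotation of the circle, that is, one with no nontrivial proper factor at all? This is the part of the question in \cite{AN} that we leave open, and we do not claim that $V_\al$ is prime. By Theorem \ref{main}, a nontrivial proper factor of $V_\al$ must be weakly mixing, and it can be neither $\sigma$-finite nor probability preserving.
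\item The numbers of cuts in both constructions grow quickly. Can every rotation with Lebesgue measure be built with a bounded number of cuts at each stage? For almost every $\al$, two cuts suffice to obtain the eigenvalue $e(\al)$ in finite measure \cite{DV}.
\end{itemize}

\end{document}
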